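\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\Nil}{\mathbf{G}_{\mathrm{nil}}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\pto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}

\title{Nilpotent continuity of regular functions is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word-to-word function is continuous for a class of languages if this class is preserved by taking inverse images. Cadilhac, Carton and Paperman showed that continuity of rational functions can be decided for nine classical varieties of regular languages. They left open the variety of languages recognized by finite nilpotent groups.

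We solve this problem, and we do so for all regular functions, i.e.\ those computed by deterministic two-way transducers. The algorithm comes from an explicit description of the continuous functions as products of morphisms into a free group. Our method also decides the continuity of regular functions for every extension-closed variety of finite groups with decidable membership. Finally, we show that decidable membership alone is not enough, by building such a variety of groups for which continuity is undecidable.
\end{abstract}

\section{Introduction}

A transducer is a finite automaton which writes an output word while it reads its input. Unambiguous one-way transducers compute the \emph{rational functions}. Deterministic two-way transducers compute the larger class of \emph{regular functions}, which can also be defined by monadic second-order transductions~\cite{EH} or by copyless streaming string transducers~\cite{AC}. For all these functions, the inverse image of a regular language is regular. It is therefore natural to ask which subclasses of the regular languages are preserved by a given transducer.

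\subparagraph*{Continuity.}
A function $f$ is \emph{continuous} for a class of languages if $f^{-1}(L)$ belongs to the class whenever $L$ does. The name comes from the fact that, for a variety of languages, this property amounts to uniform continuity for a profinite distance~\cite{PS}. It was studied for rational functions by Reutenauer and Sch\"utzenberger~\cite{RS}, and it was later used to characterize the sequential functions computable in $\mathsf{AC}^0$~\cite{CKLP}.

Cadilhac, Carton and Paperman~\cite{CCP} investigated ten classical varieties. For nine of them, including the languages of all groups, of solvable groups and of abelian groups, they proved that continuity of a rational function is decidable. The tenth is given by the class $\Nil$ of finite nilpotent groups, and it is left open after~\cite[Theorem~1.3]{CCP}. They show that a $\Nil$-continuous rational function has a transducer whose transition monoid is a nilpotent group, but also that this condition is not sufficient. Indeed, composing a transducer with an automaton builds an extension of groups, and $\Nil$ is not closed under extensions. Hence the outputs of the transducer have to be analyzed.

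\subparagraph*{Contributions.}
We prove that $\Nil$-continuity is decidable for regular functions, and in particular for rational ones. We also determine which functions are continuous. Let us view output words as elements of a free group, and consider two kinds of basic maps: the morphisms, and the maps $w\mapsto r^{L(w)}$ where $r$ is fixed and $L$ is an affine function, with rational coefficients, of the numbers of occurrences of the letters. A regular function is $\Nil$-continuous exactly when its inputs can be sorted by a finite nilpotent group so that, on each class, the function is either undefined or a fixed product of basic maps, inverses of basic maps and constants. For a rational function, one basic map per class suffices.

The proof has two parts. We first show that a continuous regular function is a product of morphisms which are only defined on a subgroup of finite index of the input free group. We then prove a rigidity property: continuity forces each of these morphisms to extend to the whole group, with rational exponents if its image is cyclic. The difficulty is that only the product is known to be continuous, so that its factors could compensate each other. We separate them by pumping loops a $p$-adic number of times.

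The same proof applies to every extension-closed variety of groups, such as $p$-groups, solvable groups or all groups. For rational functions this case is essentially that of~\cite{CCP}; for two-way transducers it is new, to our knowledge. We also show that no algorithm can rely on the membership problem only: there is a variety of groups with decidable membership for which continuity is undecidable, even for sequential functions.

\subparagraph*{Outline.}
Section~\ref{sec:prelim} defines regular functions and continuity. Products of morphisms are introduced in Section~\ref{sec:products}. The main results are stated in Section~\ref{sec:main}, and reduced there to the rigidity property, which is the subject of Section~\ref{sec:rigid}. Section~\ref{sec:undec} presents the undecidability result. The proofs which are not given in these sections are in the appendix.

\section{Regular functions and continuity}
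\label{sec:prelim}

We fix finite alphabets $A$ and $B$. We write $F$ for the free group over $A$ and $E$ for the free group over $B$, so that $A^*\subseteq F$ and $B^*\subseteq E$. The length of the reduced word of $v\in E$ is $|v|$. A \emph{root} is an element $r\neq 1$ of $E$ which is not a proper power. We use the following standard facts~\cite{MKS}. Every $v\neq1$ is a power of a root $r$, and the centralizer of $v$ is then $\langle r\rangle$. Two elements which do not commute form a basis of a free subgroup. For each prime $p$, the morphisms from $E$ to finite $p$-groups separate the elements of $E$.

Given a finite set $X$ of registers, a \emph{substitution} is a map $\sigma:X\to(X\uplus B)^*$, extended to a morphism which fixes $B$. It is \emph{copyless} if each register occurs at most once in the words $\sigma(x)$, $x\in X$, taken together.

\begin{definition}
A \emph{streaming string transducer} (\textsf{SST}) consists of:
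\begin{itemize}
\item a finite set of states $Q$, an initial state $q_0$ and a total transition function $(q,a)\mapsto q\cdot a$;
\item a finite set of registers $X$ and a copyless substitution $\sigma_{q,a}$ for each $q\in Q$ and $a\in A$;
\item a partial output function $o:Q\pto(X\uplus B)^*$, where no register occurs twice in $o(q)$.
\end{itemize}
\end{definition}

We let $\sigma_{q,\varepsilon}$ be the identity and $\sigma_{q,wa}=\sigma_{q,w}\circ\sigma_{q\cdot w,a}$. The \emph{content} of $x$ after reading $w$ is the word $\sigma_{q_0,w}(x)$ with all registers erased. The value $f(w)$ is obtained from $o(q_0\cdot w)$, if it is defined, by replacing each register with its content. The functions $f:A^*\pto B^*$ obtained in this way are called \emph{regular}. Deterministic two-way transducers and unambiguous one-way transducers can be effectively converted into \textsf{SST}s~\cite{AC,EH}.

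\begin{example}\label{ex:functions}
The following functions are regular, and the first two are rational:
\begin{itemize}
\item $\mathsf{half}$ maps $a^n$ to $a^{\lfloor n/2\rfloor}$;
\item $\mathsf{odd}$ keeps the letters of $w\in\{a,b\}^*$ which are in odd positions;
\item $\mathsf{pal}$ maps $w\in\{a,b\}^*$ to $w\,\#^{\lfloor |w|/2\rfloor}\,\widetilde w$, where $\widetilde w$ is the mirror image of $w$.
\end{itemize}
\end{example}

A \emph{variety} is a non-empty class $\vH$ of finite groups closed under subgroups, quotients and finite direct products. It is \emph{extension-closed} if $G\in\vH$ whenever $K\in\vH$ and $G/K\in\vH$ for some normal subgroup $K$ of $G$. A non-trivial extension-closed variety contains all finite $p$-groups for some prime $p$. An \emph{$\vH$-language} is a language recognized by a morphism to a group of $\vH$.

\begin{definition}[Continuity]
A function $f:A^*\pto B^*$ is \emph{$\vH$-continuous} if $f^{-1}(L)$ is an $\vH$-language for every $\vH$-language $L\subseteq B^*$.
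\end{definition}

Since $\vH$ is closed under finite products, this is equivalent to the following condition, in which ``undefined'' counts as a value:
\begin{equation}\label{eq:cont}
\begin{array}{l}
\text{for every morphism $\pi:E\to P$ with $P\in\vH$, there is a morphism $\eta:F\to G$}\\
\text{with $G\in\vH$ such that $\pi(f(w))$ depends only on $\eta(w)$.}
\end{array}
\end{equation}
We say that a function $F\pto E$ is $\vH$-continuous if it satisfies~\eqref{eq:cont} with $w$ ranging over $F$.

\section{Products of morphisms}
\label{sec:products}

In this section, $N$ is a normal subgroup of finite index in $F$. It is free of finite rank, and a morphism $\phi:N\to E$ is given by its values on a basis. We say that $\phi$ is \emph{cyclic} if its image is. In this case $\phi(y)=r^{\ell(y)}$ for a morphism $\ell:N\to\Z$, and we can take $r$ to be a root if $\phi$ is non-trivial.

\begin{definition}[Product]
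A \emph{product} on $N$ is a map $g:N\to E$ given by an expression
\[
g(y)=\phi_1(y)^{e_1}\cdots\phi_k(y)^{e_k},
\]
where $k\ge0$, the $\phi_i:N\to E$ are morphisms and the $e_i$ are integers. It is \emph{reduced} if:
\begin{itemize}
\item each $\phi_i$ is non-trivial, each $e_i$ is non-zero, and $e_i=1$ when $\phi_i$ is cyclic;
\item for $i<k$, we have $\phi_i\neq\phi_{i+1}$ and their images do not lie in a common cyclic subgroup.
\end{itemize}
\end{definition}

Any product can be effectively reduced, by deleting trivial factors and merging adjacent ones. A sequence of group elements is \emph{alternating} if its terms are different from $1$ and no two consecutive terms commute. Given a reduced product, we say that $y\in N$ is \emph{generic} if $\phi_1(y),\dots,\phi_k(y)$ is alternating.

\begin{lemma}[Generic elements]\label{lem:generic}
The generic elements of a reduced product generate $N$. Furthermore, they meet every coset of every normal subgroup of finite index in $N$.
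\end{lemma}

We use one product for each coset of $N$ on which our function is defined.

\begin{definition}[Description]
A \emph{description} $\D$ over $N$ consists of a set $R\subseteq F$ of elements which are pairwise distinct modulo $N$ and, for each $u\in R$, a product $g_u$ on $N$ and a constant $c_u\in E$. It defines the function $f_\D:F\pto E$ with domain $NR$ such that
\[
f_\D(yu)=g_u(y)\,c_u\qquad\text{for $y\in N$ and $u\in R$.}
\]
We say that $\D$ \emph{describes} $f:A^*\pto B^*$ if $f$ is the restriction of $f_\D$ to $A^*$.
\end{definition}

\begin{example}\label{ex:descr}
Let $N$ be the subgroup of elements of even length. The functions of Example~\ref{ex:functions} have descriptions over $N$. For $\mathsf{pal}$, let $L:F\to\Q$ be the morphism which maps each letter to $1/2$, and let $\iota$ be the morphism which maps each letter to its inverse. Then $\mathsf{pal}(y)=y\,\#^{L(y)}\,\iota(y)^{-1}$ for $y\in N\cap A^*$.
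\end{example}

The next lemma is the only place where the structure of the transducer is analyzed. The idea is to insert a large power of a suitable word between the input letters. This is invisible to a given finite group, but it forces the machine to permute its states and the registers which keep their content.

\begin{lemma}\label{lem:compute}
Given an \textsf{SST} computing $f$, one can build a description $\D$ with the following property. If $f$ is $\vH$-continuous for a variety $\vH$ which contains all finite $p$-groups for some prime $p$, then $\D$ describes $f$.
\end{lemma}

Once a description is available, we can work in $F$ rather than in $A^*$.

\begin{lemma}\label{lem:lift}
If $\D$ describes an $\vH$-continuous function, then $f_\D$ is $\vH$-continuous.
\end{lemma}

Finally, descriptions can be checked. This is an instance of the equivalence problem for transducers with outputs in a free group, which was solved in~\cite{SMK}.

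\begin{lemma}\label{lem:test}
Given an \textsf{SST} computing $f$ and a description $\D$, one can decide if $\D$ describes $f$.
\end{lemma}

\section{Nilpotent continuity is decidable}
\label{sec:main}

Throughout this section, $\vH$ is either $\Nil$ or a non-trivial extension-closed variety. Given a subgroup $U$ of $F$, we say that a morphism $\Phi:U\to E$ is \emph{global} if either:
\begin{itemize}
\item it is the restriction of a morphism $F\to E$; or
\item $\Phi(y)=r^{L(y)}$ for some $r\in E$ and some morphism $L:F\to\Q$ such that $L(U)\subseteq\Z$.
\end{itemize}

\begin{definition}
An \emph{$\vH$-description} is a description over a subgroup $U$ such that $F/U\in\vH$. When $\vH=\Nil$, we also require that all the morphisms in its products are global.
\end{definition}

\begin{theorem}\label{thm:structure}
A regular function is $\vH$-continuous if and only if it has an $\vH$-description.
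\end{theorem}

\begin{theorem}\label{thm:decide}
One can decide if a regular function is $\Nil$-continuous. The same holds for every non-trivial extension-closed variety with decidable membership.
\end{theorem}

For the functions considered in~\cite{CCP}, the characterization takes a simpler form.

\begin{corollary}\label{cor:rational}
A rational function is $\Nil$-continuous if and only if it has a $\Nil$-description in which each product is a single global morphism.
\end{corollary}

\begin{example}
The functions $\mathsf{half}$ and $\mathsf{pal}$ are $\Nil$-continuous. The function $\mathsf{odd}$ is continuous for the variety of $2$-groups, by Example~\ref{ex:descr}. However, it is not $\Nil$-continuous. Otherwise, a global morphism would map $a^{2d}$ to $a^d$ and $b^{2d}$ to $b^d$ for some $d\ge1$. Such a morphism is not cyclic, and it does not extend to $F$ because $a^d$ is not a $2d$-th power.
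\end{example}

\subsection{From descriptions to continuity}

\begin{lemma}\label{lem:sound}
Let $U$ be a normal subgroup of $F$ with $F/U\in\vH$, and let $\psi:U\to P$ be a morphism with $P\in\vH$. If $\vH=\Nil$, assume that $\psi=\pi\circ\Phi$ with $\Phi$ global and $\pi:E\to P$ a morphism. Then there is a morphism $\eta:F\to G$ with $G\in\vH$ such that $\psi(y)$ depends only on $\eta(y)$.
\end{lemma}

\begin{proof}
Suppose that $\vH$ is extension-closed. Let $M$ be the intersection of the finitely many conjugates of $\ker\psi$ in $F$. Then $U/M$ embeds in a finite power of $P$. Hence $F/M\in\vH$, and we take $\eta:F\to F/M$.

Suppose that $\vH=\Nil$. If $\Phi$ extends to $F$, then $\psi$ extends to a morphism $\eta:F\to P$. If $\Phi(y)=r^{L(y)}$, let $\eta$ be $L$ modulo $|P|\Z$. Its image is a finitely generated subgroup of $\Q/|P|\Z$, hence a finite cyclic group, and $\eta(y)$ determines $\pi(r)^{L(y)}$.
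\end{proof}

The ``if'' direction of Theorem~\ref{thm:structure} follows. Given $\pi$, take the direct product of $F\to F/U$ and of the morphisms that Lemma~\ref{lem:sound} gives for all the factors of the description. The image of $yu$ under this morphism determines $u$, then the image of $y$, and thus $\pi(g_u(y)c_u)$.

\subsection{Extending a description}

For the converse, we have to enlarge the subgroup provided by Lemma~\ref{lem:compute}. We rely on the following result, which is proved in Section~\ref{sec:rigid}.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $N$ be a normal subgroup of finite index in $F$, let $V\supseteq N$ be a subgroup of $F$, and let $p$ be a prime such that $V/N$ has no quotient of order $p$. Let $g=\phi_1^{e_1}\cdots\phi_k^{e_k}$ be a reduced product on $N$. Assume that:
\begin{equation}\label{eq:pcont}
\begin{array}{l}
\text{for every morphism $\pi$ from $E$ to a finite $p$-group, there is a morphism $\theta$ from $V$}\\
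\text{to a finite $p$-group such that, for $y\in N$, $\pi(g(y))$ depends only on $\theta(y)$.}
\end{array}
\end{equation}
Then each non-cyclic $\phi_i$ extends to a morphism $V\to E$. For each cyclic $\phi_i=r_i^{\ell_i}$ with $r_i$ a root, $\ell_i$ extends to a morphism $L_i:V\to\Q$.
\end{proposition}

We also need some notation for $p$-adic exponents. Let $\Z_p$ be the ring of $p$-adic integers and let $\hE\supseteq E$ be the pro-$p$ completion of $E$. The morphisms from $E$ to finite $p$-groups extend continuously to $\hE$, and they separate its elements. For $v\in\hE$ and $\alpha\in\Z_p$, the element $v^\alpha$ is the limit of $v^n$ when the integer $n$ tends to $\alpha$ in $\Z_p$.

\begin{lemma}[Integer exponents]\label{lem:integer}
Let $r_1,\dots,r_k$ be an alternating sequence of roots. There is an integer $C$ such that, for all $\alpha_1,\dots,\alpha_k\in\Z_p\smallsetminus\{-C,\dots,C\}$, if $r_1^{\alpha_1}\cdots r_k^{\alpha_k}\in E$ then all the $\alpha_i$ belong to $\Z$.
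\end{lemma}

We derive this lemma from the product theorem of Ribes and Zalesskii~\cite{RZ}. Much stronger results on $p$-adic powers in $\hE$ are due to Jaikin-Zapirain~\cite{JZ}, but they are not needed here.

\begin{proposition}\label{prop:extend}
Let $\D$ be a description over $N$ such that $f_\D$ is $\vH$-continuous. Let $U$ be the least normal subgroup of $F$ such that $N\subseteq U$ and $F/U\in\vH$. Let $u\in R$, and assume that $g_u=\phi_1^{e_1}\cdots\phi_k^{e_k}$ is reduced. Then each $\phi_i$ extends to a morphism $\Phi_i:U\to E$, which is global if $\vH=\Nil$, and
\begin{equation}\label{eq:extended}
f_\D(yu)=\Phi_1(y)^{e_1}\cdots\Phi_k(y)^{e_k}\,c_u\qquad\text{for all $y\in U$.}
\end{equation}
\end{proposition}

\begin{proof}
The subgroup $U$ exists since $\vH$ is closed under subgroups and finite products. If $\eta:F\to G$ with $G\in\vH$, then $F/(N\ker\eta)\in\vH$, so $U\subseteq N\ker\eta$. Therefore
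\begin{equation}\label{eq:dense}
\eta(U)=\eta(N).
\end{equation}

\emph{Choice of $p$ and $V$.} Let $d=[F:N]$. If $\vH=\Nil$, we choose a prime $p$ which does not divide $d$, and we let $V=F$. Otherwise, we choose $p$ such that $\vH$ contains all finite $p$-groups, and we let $V=U$. In both cases $V/N$ has no quotient of order $p$. In the second case, this holds because a morphism $U\to\Z/p\Z$ which is trivial on $N$ is trivial on $U$, by Lemma~\ref{lem:sound} and~\eqref{eq:dense}.

\emph{Condition~\eqref{eq:pcont} holds for $g_u$.} Let $\pi$ be a morphism from $E$ to a finite $p$-group, and let $\eta:F\to G$ be given by~\eqref{eq:cont} for $f_\D$. Put $M=\bigcap_i\ker(\pi\circ\phi_i)$, with $M=N$ if $k=0$. The map $\pi\circ g_u$ is constant on the cosets of $M$ and on those of $N\cap\ker\eta$. Hence it is constant on the cosets of their product $K$. The group $N/K$ is a $p$-group, and it is a quotient of $\eta(N)$.

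If $V=U$, we take for $\theta$ the composition $U\to\eta(U)=\eta(N)\to N/K$. If $\vH=\Nil$, then $G$ is the direct product of its Sylow subgroups, and we take for $\theta$ the morphism $\eta$ followed by the projection onto the Sylow $p$-subgroup. If $y\in N$ and $\theta(y)=1$, then $\eta(y)$ has order prime to $p$, and so $y\in K$. Thus $\theta(y)$ determines $\pi(g_u(y))$ in both cases.

\emph{Extension of the factors.} We apply Proposition~\ref{prop:rigid}. If $\phi_i$ is not cyclic, let $\Phi_i$ be the restriction to $U$ of its extension. If $\phi_i$ is cyclic, then $L_i$ modulo $\Z$ maps $V/N$ onto a finite cyclic group, whose order is prime to $p$. Hence $L_i$ takes its values in $\Q\cap\Z_p$, and we can define $\Phi_i(y)=r_i^{L_i(y)}\in\hE$ for $y\in U$. If $\vH=\Nil$, then~\eqref{eq:dense} applied to $L_i$ modulo $\Z$ gives $L_i(U)\subseteq\Z$. In that case all the $\Phi_i$ are global morphisms $U\to E$.

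\emph{Equation~\eqref{eq:extended} holds in $\hE$.} Let $y\in U$ and let $\pi$ be a morphism from $E$ to a finite $p$-group. By continuity and Lemma~\ref{lem:sound}, a single morphism $\eta$ from $F$ to a group of $\vH$ determines $\pi\circ f_\D$ and all the $\pi\circ\Phi_i$. By~\eqref{eq:dense}, there is $y'\in N$ with $\eta(y')=\eta(y)$. Since~\eqref{eq:extended} holds for $y'$, the value $f_\D(yu)$ is defined and both sides of~\eqref{eq:extended} have the same image under $\pi$. As $\pi$ is arbitrary, they are equal.

\emph{The exponents are integers.} It remains to show, in the extension-closed case, that $L_i(y_0)\in\Z$ for every cyclic $\phi_i$ and every $y_0\in U$. If we replace each cyclic $\Phi_i$ by $r_i^{dL_i}$, we obtain a reduced product on $U$. By Lemma~\ref{lem:generic}, it has a generic element $y\in y_0N$. Thus $\Phi_i(y)^{e_i}=s_i^{\alpha_i}$, where $s_1,\dots,s_k$ is an alternating sequence of roots and the $\alpha_i$ are non-zero rationals. For cyclic $\phi_i$ we take $s_i=r_i$ and $\alpha_i=L_i(y)$. By~\eqref{eq:extended} applied to $y^n$, we have $s_1^{n\alpha_1}\cdots s_k^{n\alpha_k}\in E$ for every $n$. For a large $n\equiv1\pmod d$, Lemma~\ref{lem:integer} gives $L_i(y^n)\in\Z$. Since $y^n\in y_0N$, we get $L_i(y_0)\in\Z$.
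\end{proof}

Let $f$ be regular and $\vH$-continuous. By Lemmas~\ref{lem:compute} and~\ref{lem:lift}, it has a description $\D$ such that $f_\D$ is $\vH$-continuous. We reduce its products and apply Proposition~\ref{prop:extend}, which shows in particular that the domain $NR$ equals $UR$. By keeping one element of $R$ in each coset of $U$ that meets $R$, we get an $\vH$-description of $f$. This completes the proof of Theorem~\ref{thm:structure}.

\subsection{The decision procedure}

We now prove Theorem~\ref{thm:decide}. Given an \textsf{SST} computing $f$, the algorithm proceeds as follows.
\begin{enumerate}
\item Build the description over $N$ of Lemma~\ref{lem:compute}, and reduce its products. Let $d=[F:N]$.
\item Compute $U$ by testing which quotients of the finite group $F/N$ belong to $\vH$. Let $V=F$ if $\vH=\Nil$, and $V=U$ otherwise.
\item Try to extend each factor. For a non-cyclic $\phi$, an extension $\Phi:V\to E$ must satisfy $\Phi(x)^d=\phi(x^d)$ for each $x$ in a basis of $V$. This equation has at most one solution, which is computable. For a cyclic $\phi=r^\ell$ with $r$ a root, an extension $L:V\to\Q$ must satisfy $L(x)=\ell(x^d)/d$. Reject if there is no candidate, if the candidate differs from $\phi$ or $\ell$ on a basis of $N$, or if $L(U)\not\subseteq\Z$.
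\item Keep one element of $R$ in each coset of $U$ that meets $R$, which gives an $\vH$-description. Accept if and only if it describes $f$ (Lemma~\ref{lem:test}).
\end{enumerate}
If $f$ is $\vH$-continuous, all the tests succeed by the previous subsection. If the algorithm accepts, then $f$ has an $\vH$-description, so it is $\vH$-continuous.

\section{Rigidity of products}
\label{sec:rigid}

In this section we prove Proposition~\ref{prop:rigid}. Closed subgroups of the free pro-$p$ group $\hE$ are free pro-$p$, and a non-abelian free pro-$p$ group has trivial center~\cite{RZbook}. Hence the centralizer of each $v\neq1$ in $\hE$ is isomorphic to $\Z_p$. It follows that $\hE$ is torsion-free, that commutation is transitive on $\hE\smallsetminus\{1\}$, and that $v^e=v'^e$ implies $v=v'$ for every integer $e\ne0$.

A \emph{$p$-adic power} is an element $v^\alpha$ with $v\in E$ and $\alpha\in\Z_p$. It is \emph{rational} if it can be written in this way with $\alpha\in\Q\cap\Z_p$, and \emph{irrational} otherwise. We denote by $T$ the set of elements $hxh^{-1}$, where $x$ is a $p$-adic power and $h$ is a product of rational $p$-adic powers. The next lemma allows us to read the factors of a product from its values on the powers of a loop.

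\begin{lemma}[Unique factorization]\label{lem:unique}
Let $s_1,\dots,s_k,t_1,\dots,t_k\in T$, where $s_1,\dots,s_k$ is alternating. If $s_1^n\cdots s_k^n=t_1^n\cdots t_k^n$ for all $n\in\Z$, then $s_i=t_i$ for all $i$.
\end{lemma}

\subsection{Elements of order prime to $p$}

Let $z\in V$ be such that $z^m\in N$ for some $m$ prime to $p$. If $\phi_i$ is to extend to $V$, its value on $z$ has to be the rational $p$-adic power
\[
\zeta_i=\phi_i(z^m)^{1/m}\in\hE.
\]

\begin{claim}\label{claim:conj}
For all $i$ and all $y\in N$, we have $\phi_i(zyz^{-1})=\zeta_i\,\phi_i(y)\,\zeta_i^{-1}$.
\end{claim}

\begin{proof}
Let $\pi:E\to P$ be a morphism to a finite $p$-group, and let $\theta$ be given by~\eqref{eq:pcont}. Choose a multiple $j$ of $m$ which is congruent to $1$ modulo $|P|\cdot|\theta(V)|$. Then $z^j\in N$, $\theta(z^j)=\theta(z)$ and $\pi(\phi_i(z^j))=\pi(\zeta_i)$. In particular $\pi(g(zyz^{-1}))=\pi(g(z^jyz^{-j}))$. Since $\pi$ is arbitrary, we obtain for all $y\in N$:
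\[
\prod_{i=1}^k\phi_i(zyz^{-1})^{e_i}=\prod_{i=1}^k\bigl(\zeta_i\,\phi_i(y)\,\zeta_i^{-1}\bigr)^{e_i}.
\]
Fix $y$ such that $zyz^{-1}$ is generic, and let $s_i$ and $t_i$ be the $i$-th factors of the two sides. They belong to $T$, and $s_1,\dots,s_k$ is alternating. The same equation for $y^n$ reads $s_1^n\cdots s_k^n=t_1^n\cdots t_k^n$. Lemma~\ref{lem:unique} gives $s_i=t_i$, and the claim holds for $y$ since $e_i$-th roots are unique. Both sides of the claim are morphisms in $y$, and the elements $y$ just considered generate $N$ by Lemma~\ref{lem:generic}.
\end{proof}

\begin{claim}\label{claim:inE}
If $\phi_i$ is not cyclic, then $\zeta_i\in E$.
\end{claim}

\begin{proof}
Otherwise $\zeta_i=r^\alpha$ for a root $r$ and some $\alpha\notin\Z$. Choose $y\in N$ such that $v=\phi_i(y)$ is not in $\langle r\rangle$. Then $r$ and $v$ form a basis of a free subgroup, so the roots $r$ and $vrv^{-1}$ do not commute. By Claim~\ref{claim:conj}, we have
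$r^\alpha(vrv^{-1})^{-\alpha}=\phi_i(zyz^{-1})\,v^{-1}\in E$.
This contradicts Lemma~\ref{lem:integer}.
\end{proof}

\subsection{Extension to the whole subgroup}

The elements $z$ considered above generate a normal subgroup of $V$ which contains $N$ and whose quotient is a $p$-group. Since $V/N$ has no quotient of order $p$, they generate $V$.

\subparagraph*{If $\phi_i$ is not cyclic.}
By Claims~\ref{claim:conj} and~\ref{claim:inE}, for every $z\in V$ there is $\Phi(z)\in E$ such that $\phi_i(zyz^{-1})=\Phi(z)\phi_i(y)\Phi(z)^{-1}$ for all $y\in N$. This element is unique, since a non-cyclic subgroup of $E$ has trivial centralizer. By uniqueness, $\Phi$ is a morphism which agrees with $\phi_i$ on $N$.

\subparagraph*{If $\phi_i$ is cyclic.}
Then $\zeta_i$ commutes with $\phi_i(N)$. Claim~\ref{claim:conj} shows that $\ell_i$ is invariant under conjugation by generators of $V$, hence by all of $V$. Therefore $K=\ker\ell_i$ is normal in $V$, and $N/K$ is central in $V/K$, of finite index $d'=[V:N]$. The transfer to a central subgroup of index $d'$ is the $d'$-th power map, which is thus a morphism $V/K\to N/K$. Hence $L_i(z)=\ell_i(z^{d'})/d'$ is a morphism $V\to\Q$ which extends $\ell_i$. This proves Proposition~\ref{prop:rigid}.

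\section{A variety with undecidable continuity}
\label{sec:undec}

Theorem~\ref{thm:decide} does not extend to all the varieties with decidable membership.

\begin{theorem}\label{thm:undec}
There is a variety $\vH\supseteq\Nil$ with decidable membership such that $\vH$-continuity is undecidable for total sequential functions $\{a,b\}^*\to\{\#\}^*$.
\end{theorem}

We encode the halting problem in pairs of primes. An encoding by primes was used by Auinger and Steinberg~\cite{AS} for another problem on varieties of groups. Let $p_k$ be the $k$-th prime. A pair $(p_k,q)$ is \emph{forbidden} if $q\neq p_k$ is a prime and the $k$-th Turing machine halts on the empty input within $q$ steps. For an element $x$ of a finite group, let $x_p$ be its component in the Sylow $p$-subgroup of $\langle x\rangle$. We let $\vH$ be the class of finite groups in which
\[
\bigl([x_p,y]\bigr)_q=1\qquad\text{for all $x,y$ and all forbidden pairs $(p,q)$.}
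\]
Let $f_k$ be the sequential function which outputs one $\#$ for each $a$ whose position is congruent to $1$ modulo $p_k$. We show in Appendix~\ref{app:undec} that $f_k$ is $\vH$-continuous if and only if the $k$-th machine never halts.

\section{Outlook}

Together with~\cite{CCP}, Theorem~\ref{thm:decide} shows that continuity of rational functions is decidable for all ten varieties studied there. We have not tried to optimize the algorithm, and its complexity remains to be determined. It would also be interesting to treat other varieties which are not extension-closed, such as the supersolvable groups. By Theorem~\ref{thm:undec}, this will require more than a membership test.

\appendix

\section{Proof of Lemma~\ref{lem:generic}}

A \emph{term} is a map $y\mapsto g(y)c$, where $g$ is a product on $N$ and $c\in E$. A constant can be moved to the right of a morphism by conjugating this morphism. Hence terms are closed under pointwise products and inverses, and under replacing $y$ with $y_0y$ for a fixed $y_0\in N$.

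\begin{claim}\label{claim:avoid}
Let $t_1,\dots,t_m$ be terms, none of which is identically $1$. Every coset $y_0N'$ of a normal subgroup $N'$ of finite index in $N$ contains some $y$ such that $t_j(y)\ne1$ for all $j$.
\end{claim}

\begin{proof}
We use the Magnus embedding $b\mapsto1+b$ of $E$ into the ring of non-commutative power series $\Z\langle\!\langle B\rangle\!\rangle$, see~\cite{MKS}. For $v\in E$, each coefficient of $v^n=\sum_i\binom ni(v-1)^i$ is a polynomial in $n\in\Z$. Choose $y_j$ with $t_j(y_j)\neq1$, and let $y=y_0^{n_0}y_1^{n_1}\cdots y_m^{n_m}$. The coefficients of $t_j(y)-1$ are polynomials in $n_0,\dots,n_m$, and for each $j$ one of them is non-zero. The product of these $m$ non-zero polynomials cannot vanish on all the tuples such that $n_0\equiv1$ and $n_1\equiv\dots\equiv n_m\equiv0$ modulo $[N:N']$.
\end{proof}

\begin{claim}\label{claim:commute}
If $\phi$ and $\psi$ are consecutive morphisms of a reduced product, then $\phi(y)$ and $\psi(y)$ do not commute for some $y\in N$.
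\end{claim}

\begin{proof}
Suppose that they always commute. By Claim~\ref{claim:avoid}, there is $x$ such that $\phi(x)\neq1$ and $\psi(x)\neq1$. Thus $\phi(x)=r^i$ and $\psi(x)=r^{i'}$ for a root $r$ and non-zero integers $i,i'$. One of the two images, say $\phi(N)$, is not contained in $\langle r\rangle$. By Claim~\ref{claim:avoid} again, there is $y$ such that $[\phi(y),r]\ne1$, $\psi(y)\neq1$ and $\phi(y)\neq\psi(y)$. Thus $\phi(y)=s^j$ and $\psi(y)=s^{j'}$, where $s$ does not commute with $r$ and $j\neq j'$ are non-zero. But then $\phi(xy)=r^is^j$ and $\psi(xy)=r^{i'}s^{j'}$ do not commute in the free group with basis $r,s$, a contradiction.
\end{proof}

Hence none of the terms $\phi_i(y)$ and $[\phi_i(y),\phi_{i+1}(y)]$ is identically $1$, and Claim~\ref{claim:avoid} gives a generic element in each coset. Given $y_0\in N$, it also gives some $y$ such that both $y$ and $y_0y$ are generic. Therefore the generic elements generate $N$.

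\section{Proof of Lemma~\ref{lem:compute}}

Let $s_{q,w}:X\to X^*$ be obtained from $\sigma_{q,w}$ by erasing the letters of $B$. The \emph{type} of $w$ is the map $q\mapsto(q\cdot w,s_{q,w})$. Since the substitutions are copyless, the types form a finite monoid $M$, which is a variant of the transition monoid of~\cite{FKT}. Let $e$ be an idempotent of the minimal ideal of $M$, so that $eMe$ is a group with identity $e$. We fix a word $z$ of type $e$.

Let $Q_e=\{q:q\cdot z=q\}$. For $q\in Q_e$, we write $s_q=s_{q,z}$, and we have $s_q\circ s_q=s_q$. A register $x$ is \emph{live} at $q$ if $s_q(x)\neq\varepsilon$, and \emph{dead} otherwise. Let $X_q$ be the set of live registers.

\begin{claim}\label{claim:live}
If $x\in X_q$, then $x$ occurs in $s_q(x)$, and it is the only live register which does.
\end{claim}

\begin{proof}
The non-empty word $s_q(x)=s_q(s_q(x))$ is the concatenation of the $s_q(x')$ for $x'$ occurring in $s_q(x)$. If $x'\neq x$, then $s_q(x')$ shares no register with $s_q(x)$, so it must be empty.
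\end{proof}

\begin{claim}\label{claim:perm}
A word $w$ whose type is in $eMe$ permutes $Q_e$. Let $q\in Q_e$ and $q'=q\cdot w$. If $x$ is dead at $q'$, then $\sigma_{q,w}(x)\in B^*$. If $x$ is live at $q'$, then $\sigma_{q,w}(x)$ contains exactly one register $\beta_{q,w}(x)$ which is live at $q$. The map $\beta_{q,w}:X_{q'}\to X_q$ is a bijection.
\end{claim}

\begin{proof}
The group $eMe$ acts on $Q_e$, so $w$ permutes this set. Since $wz$ and $w$ have the same type, we have $s_{q,w}=s_{q,w}\circ s_{q'}$, which settles the case of dead registers. For $x\in X_{q'}$, let $\beta_{q,w}(x)\in X_q^*$ be the word $s_{q,w}(x)$ with the dead registers erased. This defines a morphism $X_{q'}^*\to X_q^*$. Since $s_{q,w}$ erases the registers which are dead at $q'$, we have $\beta_{q,ww'}=\beta_{q,w}\circ\beta_{q',w'}$ whenever the type of $w'$ is in $eMe$. Moreover $\beta_{q,z}$ is the identity, by Claim~\ref{claim:live}. Taking $w'$ whose type is the inverse of that of $w$, we see that $\beta_{q,w}$ is an isomorphism of free monoids. Hence it is a bijection between their generators.
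\end{proof}

\subparagraph*{Padded inputs.}
For $n\ge2$ and $w=a_1\cdots a_m$, let
\[
W_n(w)=z^{2n}\,(z^na_1z^{2n})\cdots(z^na_mz^{2n}).
\]
The type of a block $z^naz^{2n}$ lies in $eMe$ and does not depend on $n$. Let $q\in Q_e$ be the state reached after $W_n(w)$. The last factor $z^n$ was read from $q$ to $q$. Hence the content of a dead register $x$ is the word $\sigma_{q,z^n}(x)\in B^*$, which depends only on $q$, $x$ and $n$.

Let $\Omega=\{(q,x):q\in Q_e,\ x\in X_q\}$. By Claim~\ref{claim:perm}, the block of a letter $a$ permutes both $Q_e$ and $\Omega$, independently of $n$. It sends $(q,x)$ to the pair $(q',x')$ such that $q'=q\cdot zaz$ and $\beta_{q,zaz}(x')=x$. If $x$ contains $v$ before this block, then $x'$ contains
\[
\lambda_n(q,x,a)\;v\;\rho_n(q,x,a)
\]
after it, for some words $\lambda_n(q,x,a)$ and $\rho_n(q,x,a)$ of $B^*$. Thus the computation on the padded inputs is determined by finitely many \emph{parameters}, which are words depending on $n$: the $\lambda_n$, the $\rho_n$, the contents of the dead registers, and the contents after $W_n(\varepsilon)$.

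\subparagraph*{Limits of the parameters.}
Let $q\in Q_e$, $\sigma=\sigma_{q,z}$ and $j\ge1$. If $x$ is dead, then $\sigma^j(x)=\sigma(x)$. If $x$ is live, then $\sigma(x)=\alpha x\alpha'$ with $\sigma(\alpha),\sigma(\alpha')\in B^*$, and therefore
\[
\sigma^j(x)=\sigma(\alpha)^{j-1}\,\alpha x\alpha'\,\sigma(\alpha')^{j-1}.
\]
For an arbitrary state $q$, we have $\sigma_{q,z^n}=\sigma_{q,z}\circ\sigma_{q\cdot z,z}^{\,n-1}$ with $q\cdot z\in Q_e$. It follows that each parameter can be written in $E$ as $v_0\gamma_1^nv_1\cdots\gamma_l^nv_l$, where the $v_i,\gamma_i\in E$ are computable and do not depend on $n\geq 2$. We call $v_0\cdots v_l$ its \emph{limit}. If $\pi:E\to P$ is a morphism to a finite group and $|P|$ divides $n$, then each parameter has the same image under $\pi$ as its limit.

\subparagraph*{The description.}
Let us replace every parameter by its limit. We obtain a machine whose registers contain elements of $E$ and whose initial state is $q_1=q_0\cdot z$. A letter permutes $Q_e$ and $\Omega$, and it multiplies each live content by a constant on each side. We let $a^{-1}$ apply the inverse permutations and the inverse constants. The machine then reads elements of $F$. Using $o$ and the limit contents of the dead registers, it computes a function $f':F\pto E$.

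Let $N$ be the kernel of the action of $F$ on $Q_e\uplus\Omega$. When read from $q_1$, an element $y\in N$ transforms the content $v$ of each $x\in X_{q_1}$ into $\phi_x(y)^{-1}\,v\,\psi_x(y)$. Here $\phi_x$ and $\psi_x$ are the morphisms $N\to E$ which multiply, along the orbit of $(q_1,x)$, the inverses of the left constants and the right constants respectively. Fix $u\in F$. The state reached on $yu$ does not depend on $y\in N$. If $o$ is defined on this state, then $f'(yu)$ is a fixed product of constants, of the $\phi_x(y)^{-1}$ and of the $\psi_x(y)$. Moving the constants to the right by conjugation, we get $f'(yu)=g_u(y)c_u$. Hence $f'=f_\D$ for a computable description $\D$ over $N$.

\subparagraph*{Correctness.}
Assume that $f$ is $\vH$-continuous and that $\vH$ contains all finite $p$-groups. Let $w\in A^*$, let $\pi:E\to P$ be a morphism to a finite $p$-group, and let $\eta:F\to G$ be given by~\eqref{eq:cont}. Take $n\ge2$ divisible by $|P|\cdot|G|$. Then $\eta(W_n(w))=\eta(w)$, and so
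\[
\pi(f(w))=\pi(f(W_n(w)))=\pi(f'(w)),
\]
where the three values are all defined or all undefined. Since $\pi$ is arbitrary, $f(w)=f'(w)$.

\section{Proofs of Lemmas~\ref{lem:lift} and~\ref{lem:test}}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Let $\pi:E\to P$ with $P\in\vH$, and let $\eta$ be given by~\eqref{eq:cont} for the function that $\D$ describes. Choose a normal subgroup $M\subseteq N$ of finite index in $F$ on which $\eta$ is trivial, as well as $\pi\circ\phi$ for each morphism $\phi$ of $\D$. Then $\eta$ and $\pi\circ f_\D$ are constant on the cosets of $M$. Each coset contains a word of $A^*$, since the finite group $F/M$ is generated by $A$ as a monoid. As $\eta$ determines $\pi\circ f_\D$ on $A^*$, it does so on $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We first compare the domains of $f$ and of $f_\D$ in $A^*$, which are regular languages. Suppose that they are equal. Complete $R$ into a set of representatives of $F/N$, and write $\overline w$ for the representative of $w$. For a morphism $\phi:N\to E$, the value $\phi(wa\,\overline{wa}^{\,-1})$ is obtained from $\phi(w\,\overline w^{\,-1})$ by appending $\phi(\overline w\,a\,\overline{wa}^{\,-1})$, which depends only on $\overline w$ and $a$. Hence a register can maintain this value, or its inverse, as a word over $B\uplus B^{-1}$. Using $|e_i|$ registers for each factor, we build an \textsf{SST} which outputs a word representing $f(w)f_\D(w)^{-1}$.

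It remains to test if this element is always $1$. Embed $E$ in $\mathrm{SL}_2(\Z)$, and view the contents of the registers as matrices. Consider the finitely many monomials which use at most one entry of each register. Since the machine is copyless, each transition acts linearly on the vector of these monomials, and the entries of the output are linear in this vector. The question is thus whether four weighted automata over $\Q$ are zero, which is decidable by linear algebra.
\end{proof}

\section{Proof of Corollary~\ref{cor:rational}}

The ``if'' direction follows from Theorem~\ref{thm:structure}. Conversely, by~\cite[Theorem~1.1]{CCP}, a $\Nil$-continuous rational function $f$ is realized by a one-way transducer, with initial and final outputs, whose transition monoid is a nilpotent group. In particular the letters permute its states, so $F$ acts on them. Let $N$ be the kernel of this action. We define outputs in $E$ for all inputs in $F$, by letting a reversed transition produce the inverse of its output.

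If a coset $Nu$ meets the domain of $f$, choose an initial state $q$ which $u$ maps to a final state. The output produced from $q$ on $y\in N$ is a morphism in $y$. After conjugating it by the initial output of $q$, we get $f(yu)=\phi_u(y)c_u$ whenever $yu\in A^*$, with $\phi_u$ a morphism. Thus $f$ has a description whose reduced products are empty or consist of one morphism with exponent $1$. Since $F/N$ is nilpotent, Lemma~\ref{lem:lift} and Proposition~\ref{prop:extend} show that the $\phi_u$ are global.

\section{Proof of Lemma~\ref{lem:integer}}

We equip $E$ with its pro-$p$ topology, which is the one induced by $\hE$. We use the following theorem of Ribes and Zalesskii~\cite{RZ}: \emph{if $H_1,\dots,H_k$ are finitely generated subgroups of $E$ which are closed in this topology, then the set $H_1\cdots H_k$ is closed.}

Let $r$ be a root. The subgroup $\langle r\rangle$ is closed in $E$, since it is a centralizer. The map $\alpha\mapsto r^\alpha$ is injective on $\Z_p$, since $\hE$ is torsion-free. Hence the closure of $\langle r^{p^j}\rangle$ in $E$ consists of elements $r^n$ with $n\in\Z\cap p^j\Z_p$. In other words, $\langle r^{p^j}\rangle$ is closed for every $j\geq 0$.

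We next recall the ``big powers'' argument of Baumslag~\cite{Bau}. Since $r_i$ and $r_{i+1}$ do not commute, the theorem of Fine and Wilf bounds the number of letters cancelled on each side in the product of the reduced words $r_i^n$ and $r_{i+1}^{n'}$. Let $c$ be such a bound for all $i,n,n'$, and let $C=2c$. As $|r_i^n|\ge|n|$, we get
\begin{equation}\label{eq:big}
|r_1^{n_1}\cdots r_k^{n_k}|\ \ge\ |n_1|+\dots+|n_k|-kC\qquad\text{whenever all $|n_i|>C$.}
\end{equation}

Now suppose that $v=r_1^{\alpha_1}\cdots r_k^{\alpha_k}\in E$. Fix $j$, and choose integers $a_i\equiv\alpha_i\pmod{p^j}$. The set
\[
r_1^{a_1}\langle r_1^{p^j}\rangle\cdots r_k^{a_k}\langle r_k^{p^j}\rangle
\]
is a translate of a product of conjugates of the $\langle r_i^{p^j}\rangle$, so it is closed in $E$. As $v$ lies in its closure, we have $v=r_1^{n_1}\cdots r_k^{n_k}$ for some integers $n_i\equiv\alpha_i\pmod{p^j}$. When $j$ is large, these congruences imply $|n_i|>C$, because $\alpha_i\notin\{-C,\dots,C\}$. Then~\eqref{eq:big} gives $|n_i|\le|v|+kC$. Thus each $\alpha_i$ lies in the $p$-adic closure of a finite set of integers, and so $\alpha_i\in\Z$.

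\section{Proof of Lemma~\ref{lem:unique}}

A non-trivial $p$-adic power can be written $r^\alpha$ with $r$ a root. It belongs to $E$ if and only if $\alpha\in\Z$, since the centralizer of $r$ in $E$ is $\langle r\rangle$. Hence it is rational if and only if $\alpha\in\Q$. By transitivity of commutation, two non-trivial $p$-adic powers which commute are powers of the same root.

\begin{claim}\label{claim:bigpowers}
If $t_1,\dots,t_k\in T$ is alternating and $k\ge1$, then $t_1^n\cdots t_k^n\neq1$ for some $n\in\Z$.
\end{claim}

\begin{proof}
Otherwise, by continuity, $t_1^\alpha\cdots t_k^\alpha=1$ for all $\alpha\in\Z_p$. Write $t_i=h_ix_ih_i^{-1}$ as in the definition of $T$. Since $\Z_p$ is uncountable, we can choose $\alpha$ such that all the $x_i^\alpha$ are irrational.

Say that a finite sequence of $p$-adic powers is \emph{bad} if:
\begin{enumerate}
\item[(i)] its product belongs to $E$, and at least one of its terms is irrational;
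\item[(ii)] whenever an irrational term $x$ is followed by rational terms with product $h$ (possibly none), and then by an irrational term $x'$, the elements $x$ and $hx'h^{-1}$ do not commute.
\end{enumerate}
By expanding the $h_i^{\pm1}$ into rational powers in $h_1x_1^\alpha h_1^{-1}\cdots h_kx_k^\alpha h_k^{-1}=1$, we obtain a bad sequence. Indeed (ii) holds because $t_i^\alpha$ and $t_{i+1}^\alpha$ do not commute. Consider a bad sequence of minimal length.

None of its terms belongs to $E$. Otherwise, we delete such a term $v$ and replace each later term $x$ by $vxv^{-1}$. The product is multiplied on the right by $v^{-1}$, and each term remains rational or irrational. Each pair of elements considered in (ii) is either unchanged or conjugated by $v$. Hence we would get a shorter bad sequence.

No two consecutive terms commute. Otherwise they are powers of the same root, and by~(ii) they are not both irrational. Replace them with their product. If both were rational, then (i) and (ii) are unaffected. If one was irrational, then the product is irrational, and it has the same centralizer as this term. The rational term which has been absorbed lies in this abelian centralizer, so (ii) still holds. Again we would get a shorter bad sequence.

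The minimal sequence is therefore of the form $r_1^{\alpha_1},\dots,r_l^{\alpha_l}$, where $l\ge1$, the roots $r_1,\dots,r_l$ are alternating, and no $\alpha_i$ belongs to $\Z$. Its product lies in $E$, which contradicts Lemma~\ref{lem:integer}.
\end{proof}

Let $Z\cong\Z_p$ be the centralizer of a non-trivial element of $\hE$. Given two elements of $Z$, one is obtained by raising the other to an exponent in $\Z_p$. Since $T$ is closed under such exponents, $Z\cap T$ is a subgroup. Let $\Gamma$ be the free product of the groups $Z\cap T$, over the distinct centralizers $Z$. These groups are abelian, so the maps $t\mapsto(t^n)_{n\in\Z}$ define a morphism $\Gamma\to\hE^{\Z}$. The normal forms of $\Gamma$ are exactly the alternating sequences in $T$. Hence this morphism is injective, by Claim~\ref{claim:bigpowers}.

Under the hypotheses of Lemma~\ref{lem:unique}, we thus have $s_1\cdots s_k=t_1\cdots t_k$ in $\Gamma$. The left-hand side is a normal form of length $k$. The right-hand side has only $k$ factors, so it must be the same normal form.

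\section{Proof of Theorem~\ref{thm:undec}}
\label{app:undec}

Morphisms of finite groups commute with the operations $x\mapsto x_p$, hence $\vH$ is a variety. To test if $G\in\vH$, it suffices to consider the pairs of primes which divide $|G|$, so membership is decidable. If the Sylow $p$-subgroup of a group is normal, then it contains every $[x_p,y]$, and the identities for all pairs $(p,q)$ hold. In particular $\Nil\subseteq\vH$.

Fix $k$ and let $p=p_k$. For $m\ge1$, let the letters act on $\Z/p\Z\times\Z/m\Z$ as follows. Both letters add $1$ to the first coordinate. The letter $a$ also adds $1$ to the second coordinate if the first one was $0$. Let $G_m$ be the group generated by these two permutations. The image of $w$ in $G_m$ determines $|f_k(w)|$ modulo $m$. The elements which fix the first coordinate have the form $(i,j)\mapsto(i,j+t_i)$. They form an abelian normal subgroup $K_m$ of index $p$.

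\subparagraph*{If the $k$-th machine never halts.}
Every forbidden pair has a first component $s\neq p$. The Sylow $s$-subgroup of $G_m$ is that of $K_m$, so it is normal. Hence $G_m\in\vH$ for all $m$. Given $\pi:E\to P$, the value $\pi(f_k(w))$ depends only on the image of $w$ in $G_{|P|}$. Thus $f_k$ is $\vH$-continuous.

\subparagraph*{If the $k$-th machine halts.}
Let $(p,q)$ be a forbidden pair, and suppose that $f_k$ is $\vH$-continuous. As $\Z/q\Z\in\vH$, some morphism $\eta$ to a group of $\vH$ determines $|f_k(w)|$ modulo $q$. Then $\eta(w)$ determines, modulo $q$, the values $|f_k(b^iw)|$ and $|f_k(wb^ia)|$ for all $i$. The former give the action of $w$ on the second coordinate, and the latter then give $|w|$ modulo $p$. Hence $G_q$ is a quotient of $\eta(A^*)=\eta(F)$, so it belongs to $\vH$. But $b$ has order $p$ in $G_q$, and $[b,a]$ is a non-trivial element of the $q$-group $K_q$. This contradicts the identity for $(p,q)$.

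\end{document}
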